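\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Bi-Compositional Division Rules without Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study division rules for claims problems that satisfy composition down and composition up, assuming neither consistency nor homogeneity. The population is fixed. The only further axiom is bounded externality: if one claim rises by $\delta$, no other claimant gains, and no other claimant loses if the endowment rises by $\delta$ as well. Every such rule is a priority composition. A class of at least three claimants uses weighted constrained equal awards (CEA), weighted constrained equal losses (CEL), or a rule that has continuously differentiable award paths and becomes proportional at small scale.

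Adding homogeneity gives exactly the rules of Moulin (2000), so consistency becomes a conclusion of his theorem. Adding consistency gives the rules of Schlegel (2026). With neither axiom, the smooth rules contain an infinite-dimensional family, even under equal treatment of equals. Nevertheless, every rule converges to one of Moulin's rules when problems are scaled down, and to one of them when problems are scaled up.
\end{abstract}

\section{Introduction}

The amount available to a group of claimants is often revised after a division has been announced. A liquidator recovers further assets, a government changes its revenue target, or an exchange has to reduce positions a second time. The two composition axioms ask that such revisions can be carried out in stages without affecting the result. A rule that satisfies both is called bi-compositional.

Two theorems describe these rules explicitly. \citet{Moulin2000} adds consistency and homogeneity. He obtains priority classes, and within each class of at least three claimants he obtains proportional division, weighted CEA or weighted CEL. \citet{Schlegel2026} removes homogeneity and shows that proportional division is then replaced by the log-exponential rules. Both proofs rest on consistency, which reduces every problem to its two-claimant subproblems.

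Consistency is a strong requirement. It says that the way two claimants share their joint award does not depend at all on the remaining claims. This excludes a tax schedule that refers to a taxpayer's rank in the income distribution. It also excludes the random arrival rule and, typically, the average of two consistent rules. It is therefore natural to ask how much of the structure in the two theorems is due to consistency.

We show that the priority classes, the two weighted rules and the special role of proportional division all survive when consistency is replaced by a pair of inequalities. Suppose one claim rises by $\delta$. We require that no other claimant gains, and that an additional $\delta$ of endowment is enough to compensate each of them. We call this \emph{bounded externality}. It holds for every consistent bi-compositional rule. It also holds for the Talmud rule and the random arrival rule, and it is preserved by averaging.

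Theorem~\ref{thm:main} states that a bi-compositional rule with bounded externality is a priority composition, and that on a class of at least three claimants it is weighted CEA, weighted CEL, or smooth. Thus a single kink in a single award path forces one of the two weighted rules on the whole class. A smooth rule is asymptotically proportional on small problems. If it is homogeneous it must be proportional, and we obtain Moulin's list without assuming consistency (Corollary~\ref{cor:moulin}). If it is consistent it must be log-exponential, and we obtain Schlegel's list (Proposition~\ref{prop:logexp}).

We do not parametrise all smooth rules. No finite list of parameters could do so in a continuous way: Proposition~\ref{prop:serial} constructs symmetric smooth rules from an arbitrary small bump function. We do determine how every rule behaves at both ends of the scale. The limits at small and at large scale exist, and both are among Moulin's rules (Theorem~\ref{thm:limits}). With equal treatment of equals and at least three claimants, every rule other than the three classical ones runs from proportional division at small scale to CEA or CEL at large scale. This pattern is visible in the log-exponential family, and it turns out to be general.

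The proof cannot use a parametric or equal-sacrifice representation, since both presuppose consistency. We work instead with marginal shares, that is, with the division of the next unit of endowment. Bounded externality makes the rule nonexpansive in a suitable sense. Comparing an award path with a shifted copy of itself then shows that marginal shares cannot oscillate. It follows that every scaling limit is \emph{rigid}: whenever it divides some marginal unit in the shares $u$, it divides proportionally at all claims that are multiples of $u$. The main step is to classify rigid rules. If an award path starts in a positive direction $u$ and later bends, a contraction argument shows that all claims near the ray of $u$ start in that direction. With at least three claimants this forces weighted CEA.

\subsection{Related literature}

\emph{Composition with consistency.} \citet{Young1988} and \citet{ChambersMT2017} combine consistency and equal treatment with one composition axiom and obtain equal-sacrifice rules and their generalisations. \citet{Moulin2000}, \citet{Thomson2013} and \citet{Schlegel2026} combine consistency with both composition axioms. \citet{SchlegelMamageishvili2026} apply the last of these results to auto-deleveraging, again under consistency. Our statement follows the format of Moulin's and Schlegel's theorems, but its proof uses none of these characterisations.

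\emph{Composition for a fixed population.} \citet{Chambers2006} shows that the two composition axioms alone characterise the difference rules, which are explicit for two claimants. \citet{MoulinShenker1999} study the related property of distributivity in cost sharing. There are also fixed-population characterisations of individual rules, through self-duality, invariance under claims truncation or minimal rights first \citep{Young1988,Dagan1996,HerreroVillar2001}. Each of those properties is satisfied by only one of the three classical rules, whereas all three satisfy bounded externality.

\emph{Monotonicity.} The first half of bounded externality is known as others-oriented claims monotonicity \citep{Thomson2019}, and the second half is its dual. Three ideas in our arguments come from elsewhere. The passage from order preservation to nonexpansiveness is that of \citet{CrandallTartar1980}. Inequality~\eqref{eq:noosc} says that marginal shares form a self-contracted curve in both directions, in the sense of \citet{DLS2010}. Our smooth examples use the serial cost sharing formula of \citet{MoulinShenker1992}.

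\section{Model, preliminaries and main results}

\subsection{Claims problems and rules}

Fix a finite set $N$ of $n$ claimants. For $z\in\R^N$ and $B\subseteq N$, write $\norm z:=\sum_i|z_i|$ and $z(B):=\sum_{i\in B}z_i$. Let $z_B$ agree with $z$ on $B$ and vanish elsewhere. The unit vectors are $e_i$, the unit simplex is $\Delta$, and $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. A vector is positive if all its coordinates are.

A {\bf problem} is a pair $(c,E)$ with $c\in\R^N_+$ and $0\le E\le\norm c$. A {\bf rule} $r$ selects {\bf awards} $r(c,E)$ with $0\le r(c,E)\le c$ and $\norm{r(c,E)}=E$. The {\bf losses} are $c-r(c,E)$ and the {\bf deficit} is $\norm c-E$. Claim $i$ is {\bf partially satisfied} if $0<r_i(c,E)<c_i$. The {\bf award path} of $c$ is $r(c,\cdot)$, and we call $\norm c$ its length. A rule is {\bf smooth} if all its award paths are continuously differentiable.

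The restriction of $r$ to $B$ is the rule obtained by setting the claims outside $B$ to zero. For $\lambda>0$, the {\bf rescaled rule} is
\[
r^{[\lambda]}(c,E):=\lambda^{-1}r(\lambda c,\lambda E).
\]
Convergence of rules means locally uniform convergence.

\subsection{Axioms}\label{sec:axioms}

Our three main axioms are the following.
\begin{description}[leftmargin=2.2em,style=nextline]
\item[Composition down (CD).] For $E'\le E$, $\;r(c,E')=r(r(c,E),E')$.
\item[Composition up (CU).] For $E\le E'$, $\;r(c,E')=r(c,E)+r(c-r(c,E),E'-E)$.
\item[Bounded externality (BE).] For every problem $(c,E)$, all $i\ne j$ and all $\delta>0$,
\[
r_j(c+\delta e_i,E)\;\le\;r_j(c,E)\;\le\;r_j(c+\delta e_i,E+\delta).
\]
\end{description}
A rule with CD and CU is {\bf bi-compositional}. Equivalently, it has the {\bf segment property}: every segment of an award path, translated to the origin, is the award path of its endpoint. Its awards are then nondecreasing in the endowment.

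To see that BE is mild, consider a parametric rule with awards $G_{i,\mu}(c_i)$, monotone in the parameter $\mu$. Suppose each $G_{i,\mu}$ is nondecreasing and $1$-Lipschitz in the claim. At fixed $\mu$, raising $c_i$ by $\delta$ leaves the other awards unchanged and raises the total by an amount in $[0,\delta]$. This gives BE. The argument covers proportional division, weighted CEA and CEL, the Talmud rule, priority rules, and equal sacrifice for concave utilities. Averages of such rules satisfy BE as well.

In the corollaries we add some of the following axioms.
\begin{description}[leftmargin=2.2em,style=nextline]
\item[Homogeneity.] $r^{[\lambda]}=r$ for all $\lambda>0$.
\item[Equal treatment of equals (ETE).] If $c_i=c_j$, then $r_i(c,E)=r_j(c,E)$.
\item[Bilateral consistency (CONS).] If $x=r(c,E)$ and $|S|=2$, then $x_S=r(c_S,x(S))$.
\end{description}
A consistent bi-compositional rule satisfies the first inequality of BE by Proposition~2.11 of \citet{Schlegel2026}, and the second by duality. Our hypotheses are therefore weaker than his.

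\subsection{Weighted, log-exponential and serial rules}\label{sec:rules}

The proportional rule PROP awards $Ec/\norm c$. For positive weights $u\in\Delta$, {\bf weighted CEA} awards $\min\{c_i,su_i\}$ and {\bf weighted CEL} awards $\max\{c_i-su_i,0\}$, where $s\ge0$ balances the budget. Write $u^A:=u_A/u(A)$ for nonempty $A\subseteq N$. The paths of weighted CEA are exactly the polygonal paths with successive directions $u^{A_1},\dots,u^{A_m}$ such that $A_1\supset\dots\supset A_m$. For weighted CEL the inclusions are reversed.

Let $\varphi_\theta(x):=(e^{\theta x}-1)/\theta$, with $\varphi_0(x):=x$. The {\bf log-exponential rule} with parameters $(\theta_i)_{i\in N}$ equalises $\varphi_{\theta_i}(x_i)/\varphi_{\theta_i}(c_i)$ across positive claims.

We now define a new family. Let $Y\ge0$ be a $C^2$ function on $[0,1]$ that vanishes outside $[\frac13,\frac23]$ and satisfies $|Y''|\le1$. Put $X(z):=z(1-z)+Y(z)$, and let $\phi_t$ be the flow of $\dot z=X(z)$ on $[0,1]$. For $T>0$ and $q,E\in[0,T]$, define
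\begin{equation}\label{eq:F}
F_{T,E}(q):=\int_0^E\phi_t(a)\,dt,\qquad\text{where $a\in[0,1]$ solves }\int_0^T\phi_t(a)\,dt=q.
\end{equation}
The {\bf serial rule} for $Y$ is
\begin{equation}\label{eq:serial}
r^Y_j(c,E):=\int_0^{c_j}F'_{\norm c,E}\big(Q_c(s)\big)\,ds,\qquad Q_c(s):=\sum_{l\in N}\min\{c_l,s\}.
\end{equation}
For $Y=0$ we have $F_{T,E}(q)=\varphi_1^{-1}\big(\varphi_1(E)\varphi_1(q)/\varphi_1(T)\big)$.

\begin{proposition}[Serial rules]\label{prop:serial}
Let $n\ge3$. Each $r^Y$ is a smooth rule satisfying CD, CU, BE and ETE. Distinct functions $Y$ give distinct rules, and none of these rules is log-exponential.
\end{proposition}

The proof is in Appendix~\ref{app:serial}.

\subsection{Priority classes and the characterisation}

A {\bf priority composition} consists of an ordered partition of $N$ and a rule on each class. Its award path runs through the award paths of the classes, one after the other. Claimant $i$ has {\bf absolute priority} over $j$, written $i\succ j$, if the restriction to $\{i,j\}$ always pays $i$ in full before $j$ receives anything.

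\begin{theorem}[Characterisation]\label{thm:main}
A rule satisfies CD, CU and BE if and only if it is a priority composition of the following form.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On a class of three or more claimants, the rule is weighted CEA, weighted CEL, or a smooth rule satisfying the three axioms.
\item On a class of two, it is any bi-compositional rule without absolute priority.
\item A singleton class receives what is available to it.
\end{enumerate}
Every smooth rule $r$ in \textup{(i)} satisfies $r^{[\lambda]}\to\mathrm{PROP}$ as $\lambda\to0$.
\end{theorem}

Call a priority composition a {\bf Moulin rule} if it uses PROP, weighted CEA or weighted CEL on each class of three or more, and a homogeneous bi-compositional rule without absolute priority on each class of two. These are the rules of \citet{Moulin2000}, and they satisfy CONS.

\begin{corollary}[The homogeneous case]\label{cor:moulin}
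A rule satisfies homogeneity, CD, CU and BE if and only if it is a Moulin rule. In particular, these four axioms imply consistency.
\end{corollary}
\begin{proof}
A priority composition is homogeneous exactly when its class rules are. A homogeneous smooth rule in (i) equals all its rescalings, so it equals their limit PROP.
\end{proof}

Without homogeneity, consistency still holds in the limit.

\begin{theorem}[Scaling limits]\label{thm:limits}
Let $r$ satisfy CD, CU and BE. Then $r^{[\lambda]}$ converges as $\lambda\to0$ and as $\lambda\to\infty$, and both limits are Moulin rules.
\end{theorem}

\begin{corollary}[The symmetric case]\label{cor:sym}
Let $n\ge3$ and let $r$ satisfy ETE, CD, CU and BE. Either $r$ is PROP, CEA or CEL, or $r$ is smooth and $r^{[\lambda]}$ tends to PROP as $\lambda\to0$ and to CEA or CEL as $\lambda\to\infty$. In particular, PROP, CEA and CEL are the only homogeneous rules with these properties.
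\end{corollary}
\begin{proof}
ETE excludes absolute priority and unequal weights, both for $r$ and for its limits. If the limit at infinity is PROP, then $r$ is PROP by Lemma~\ref{lem:limit}(b) below. The rest follows from the two theorems.
\end{proof}

\subsection{Preliminaries}

Until Section~\ref{sec:proof}, every rule satisfies CD, CU and BE. Restrictions and rescalings inherit these axioms. We derive comparison inequalities, use them to control marginal shares, and then establish the priority partition.

\subsubsection{Duality and comparison}

The {\bf dual} of $r$ is $r^*(c,E):=c-r(c,\norm c-E)$. It traverses the segments of each award path in reverse order. Duality exchanges CD with CU and exchanges the two inequalities of BE. Every result below therefore has a dual version.

\begin{lemma}[Comparison]\label{lem:comp}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $c\le c'$ and $E\le\norm c$, then
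\begin{align}
r(c',E)&\le r(c,E)+(c'-c),\label{eq:C1}\\
r(c,E)&\le r\big(c',E+\norm{c'-c}\big).\label{eq:C2}
\end{align}
\item For any $c$ and $c'$, the losses at a common endowment are at distance at most $\norm{c-c'}$. So are the awards at a common deficit. Hence
\begin{equation}\label{eq:lip}
\norm{r(c,E)-r(c',E')}\le2\norm{c-c'}+|E-E'|.
\end{equation}
\item Let $x=r(c,E)$ and $S=N\setminus\{k\}$. If $x_k=0$ or $x_k=c_k$, then $x_S=r(c_S,x(S))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) It suffices to treat $c'=c+\delta e_i$. In the coordinates $j\ne i$ the inequalities are BE. Summing BE over $j\ne i$ gives
\[
r_i(c,E)\le r_i(c',E)\le r_i(c',E+\delta)\le r_i(c,E)+\delta,
\]
which covers coordinate $i$.

(b) Let $m=c\vee c'$. By \eqref{eq:C1}, the losses of $m$ exceed those of $c$ by a nonnegative vector, whose sum is $\norm{m-c}$. The same holds for $c'$, and $\norm{m-c}+\norm{m-c'}=\norm{c-c'}$. The statement on awards is dual.

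(c) If $x_k=0$, then $x_S\le r(c_S,E)$ by BE, and the totals agree. The other case is dual.
\end{proof}

By \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, every sequence of rules has a convergent subsequence. The limit again satisfies the three axioms.

\subsubsection{Marginal shares}

\begin{lemma}[No oscillation]\label{lem:noosc}
An award path $\gamma$ of length $T>0$ has one-sided derivatives everywhere. Let $v(t)\in\Delta$ be the right derivative for $t<T$ and the left derivative at $T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $v$ is right-continuous, has left limits, and satisfies
\begin{equation}\label{eq:noosc}
\norm{v(t')-v(t)}\le\norm{v(s')-v(s)}\qquad(s\le t\le t'\le s').
\end{equation}
\item For each $\varepsilon>0$ there is a number $K(\varepsilon)$, depending only on $\varepsilon$ and $n$, such that every interval $I\subseteq[0,T]$ contains an interval of length at least $|I|/K(\varepsilon)$ on which $v$ stays within $\varepsilon$ of its value at the left endpoint.
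\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $D_h(t):=\gamma(t+h)-\gamma(t)$ and take $s\le t\le t'\le T-h$. The claims vectors $\gamma(t'+h)-\gamma(s+h)$ and $\gamma(t')-\gamma(s)$ have the same total and differ by $D_h(t')-D_h(s)$. By the segment property, at the endowment $t-s$ their losses differ by $D_h(t')-D_h(t)$ and their awards differ by $D_h(t)-D_h(s)$. Lemma~\ref{lem:comp}(b) bounds both differences by $\norm{D_h(t')-D_h(s)}$.

The path is Lipschitz, so it is differentiable almost everywhere. Dividing by $h$ and combining the two bounds gives \eqref{eq:noosc} at points of differentiability. Now let such points $t_k$ decrease to $t$, chosen so that $\gamma'(t_k)$ converges. By \eqref{eq:noosc}, the diameter of $\gamma'$ on $(t,t_k]$ tends to zero. Thus $\gamma'$ has a right limit at every point, and similarly a left limit. These limits are the one-sided derivatives, and \eqref{eq:noosc} passes to them.

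(b) Let $t_0$ be the left endpoint of $I$, and let $t_{k+1}$ be the first $t>t_k$ with $\norm{v(t)-v(t_k)}\ge\varepsilon$, if there is one. By \eqref{eq:noosc}, the points $v(t_k)$ are pairwise at distance at least $\varepsilon$. Compactness of $\Delta$ bounds their number.
\end{proof}

We call the values of $v$ {\bf marginal shares}. For $c\ne0$, the {\bf initial share} is $\alpha(c):=v(0)$ and the {\bf terminal share} is $\omega(c):=v(\norm c)$. By the segment property, $v(t)=\alpha(c-\gamma(t))$ and $v(t-)=\omega(\gamma(t))$. Duality exchanges $\alpha$ and $\omega$.

\begin{lemma}[No interruption]\label{lem:noint}
If claim $j$ is partially satisfied at the endowment $t$, then $v_j(t)>0$.
\end{lemma}
\begin{proof}
The derivative $\gamma_j'$ exists and is positive somewhere before $t$ and somewhere after $t$. Passing to a segment, we may assume $\alpha_j(c)>0$ and $\omega_j(c)>0$. For small $\delta>0$ choose $a,b$ with $\gamma_j(a)=\delta$ and $\gamma_j(T-b)=c_j-\delta$. Then $a,b\ge\delta$ and $a,b=O(\delta)$. Both $\gamma(T-b)$ and $c-\gamma(a)$ lie below $c-\delta e_j$ and agree with it in coordinate $j$. By \eqref{eq:C2} and then \eqref{eq:C1},
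\begin{align*}
\gamma_j(t)=r_j(\gamma(T-b),t)&\le r_j(c-\delta e_j,\,t+b-\delta)\\
&\le r_j(c-\gamma(a),\,t+b-\delta)=\gamma_j(t+a+b-\delta)-\delta.
\end{align*}
So $j$ receives at least $\delta$ on an interval of length $O(\delta)$ starting at $t$.
\end{proof}

\begin{lemma}[Initial shares]\label{lem:alpha}
Let $c,c'\ne0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $c\ge c'$ on $B$ and $c\le c'$ off $B$, then $\alpha(c)(B)\ge\alpha(c')(B)$.
\item If $\alpha(c)=\alpha(c')=u$, then $\alpha(c\vee c')=\alpha(c\wedge c')=u$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:C1}, $\alpha_j$ is nonincreasing in the claims of the others. In (a), we therefore have $\alpha(c\vee c')\le\alpha(c)$ on $B$ and $\alpha(c\vee c')\le\alpha(c')$ off $B$. Summing gives (a). In (b), the same observation gives $\alpha(c\vee c')\le u\le\alpha(c\wedge c')$, and all three vectors lie in $\Delta$.
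\end{proof}

\subsubsection{The priority partition}

\begin{proposition}[Priority partition]\label{prop:priority}
The rule $r$ is a priority composition of its restrictions to the classes of an ordered partition. There is no absolute priority within a class, and each class is the support of some marginal share.
\end{proposition}
\begin{proof}
We begin with two observations. First, suppose $r(ae_i+be_j,a)=ae_i$ for some $a,b>0$. By the segment property the same holds for all smaller $a$ and $b$. So $i$ is paid before $j$ on every short segment of every path for this pair, and hence $i\succ j$. Second, suppose $i\succ j$. Then $\alpha_j(c)\le\alpha_j(c_{\{i,j\}})=0$ whenever $c_i>0$. So in every problem $j$ receives nothing until $i$ is paid in full.

Call a nonempty set $S$ \emph{joint} if, for some claims with support $S$, all claims in $S$ are partially satisfied at the same endowment. Singletons are joint, and by the second observation there is no absolute priority within a joint set. We show that if $S$ is joint, $k\notin S$, and $S\cup\{k\}$ is not joint, then $k$ is below all of $S$ or above all of $S$ in the relation $\succ$.

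By Lemma~\ref{lem:noint}, a short segment gives claims $z$ with support $S$ that are all partially satisfied at every endowment in $(0,\norm z)$. Let $c=z+\varepsilon e_k$, with $\varepsilon$ so small that the claims in $S$ are still partially satisfied at the endowment $\norm z/2$. There $k$ receives nothing or is paid in full. Suppose $k$ receives nothing, and let $E\le\norm z$ be the largest endowment at which this is so. By Lemma~\ref{lem:comp}(c), $r(c,E)=r(z,E)$. If $E<\norm z$, all claims in $S\cup\{k\}$ are partially satisfied just after $E$, which is excluded. So $r(c,\norm z)=z$. Using Lemma~\ref{lem:comp}(c) to remove all members of $S$ except one, and then the first observation, we get $j\succ k$ for each $j\in S$. The case in which $k$ is paid in full is dual.

It follows that distinct maximal joint sets are disjoint, so they partition $N$. Each member of one such set is above all or below all members of another, and conversely. Hence one of the two sets lies entirely above the other. There is no cycle, since a positive endowment cannot be divided among the members of a cycle. The second observation and the segment property now show that $r$ is the priority composition of its restrictions. The last assertion follows from Lemma~\ref{lem:noint}.
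\end{proof}

\section{Proof}

Let $V(r)\subseteq\Delta$ be the closure of the set of all marginal shares of $r$, and let
\[
P(r):=\{w\in\Delta:\ r(tw,E)=Ew\text{ for all }0\le E\le t\}.
\]
The set $P(r)$ is closed and contained in $V(r)$. Both sets are unchanged by duality and by rescaling. We call $r$ {\bf rigid} if $V(r)=P(r)$. Restrictions of rigid rules are rigid.

Section~\ref{sec:scaling} shows that scaling limits are rigid. Section~\ref{sec:rigid} shows that rigid rules are Moulin rules. Section~\ref{sec:proof} returns from the limits to the original rule, and Section~\ref{sec:indep} shows that each axiom is needed.

\subsection{Scaling limits are rigid}\label{sec:scaling}

\begin{lemma}[Rigidity of limits]\label{lem:limit}
Suppose $r^{[\lambda_k]}\to\rho$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda_k\to0$, then $V(\rho)=P(\rho)=V(r)$. Moreover, if the marginal share jumps from $w$ to $w'$ on a path of $r$, it does so on a path of $\rho$.
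\item If $\lambda_k\to\infty$, then $V(\rho)=P(\rho)=P(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ be a marginal share of $\rho$ and let $\varepsilon>0$. Some $\rho$-path, of length $h>0$, has all its marginal shares within $\varepsilon$ of $w$. Consider the $r^{[\lambda_k]}$-path with the same endpoint. By Lemma~\ref{lem:noosc}(b), it has a segment of length at least $h/K(\varepsilon)$ on which the marginal shares are within $2\varepsilon$ of their average. By uniform convergence, this average is within $2\varepsilon$ of $w$ for large $k$. Thus $r$ has a path of length at least $\lambda_kh/K(\varepsilon)$ whose marginal shares are all within $4\varepsilon$ of $w$.

(a) This shows $V(\rho)\subseteq V(r)$. Next let $\gamma$ be a path of $r$ with right derivative $w$ at $t$. Its segments on $[t,t+\lambda_k]$, divided by $\lambda_k$, are paths of $r^{[\lambda_k]}$ and converge to a straight path with direction $w$. The same holds for $[t,t+\lambda_kT]$ with any $T$. Hence $V(r)\subseteq P(\rho)\subseteq V(\rho)$. The segments on $[t-\lambda_k,t+\lambda_k]$ give the statement on jumps.

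(b) For every $T$ and $\varepsilon$, the rule $r$ now has a path of length $T$ with all marginal shares within $4\varepsilon$ of $w$. By \eqref{eq:lip}, $w\in P(r)$. Hence $V(\rho)\subseteq P(r)\subseteq P(\rho)\subseteq V(\rho)$.
\end{proof}

\subsection{Rigid rules}\label{sec:rigid}

In this subsection $r$ is rigid and $P:=P(r)$. The next lemma is the main step.

\begin{lemma}[Propagation]\label{lem:prop}
Let $n\ge3$ and let $u\in\Delta$ be positive. Suppose $\alpha(y)=u$ for some $y$ that is not a multiple of $u$. Then $u$ is an isolated point of $P$, and there is $t_0>0$ such that $\alpha=u$ on a neighbourhood of $tu$ for every $t\in(0,t_0]$.
\end{lemma}
\begin{proof}
By rigidity, $u\in P$.

\emph{Step 1: paths near the ray bend only near their end.} Put $d(c):=\big\lVert c-\norm c\,u\big\rVert$. We claim that for each $g>0$ there is $C$ such that, on the path of any $c$ with $\alpha(c)=u$,
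\begin{equation}\label{eq:late}
\norm{v(E)-u}<g\qquad\text{for }E<\norm c-C\,d(c).
\end{equation}
Suppose $\norm{v(E)-u}\ge g$. By \eqref{eq:noosc}, this remains so at all later endowments. Lemma~\ref{lem:noosc}(b) then gives an interval of length $L\ge(\norm c-E)/K(g/2)$ over which $\gamma(t)-tu$ changes by at least $Lg/2$. But $\norm{\gamma(t)-tu}\le2d(c)$ by \eqref{eq:lip}. So $C=8K(g/2)/g$ works.

\emph{Step 2: late sets.} Choose $t_0$ between the smallest and the largest ratio $y_i/u_i$, and different from all these ratios. Call a set $B$, with $\varnothing\ne B\ne N$, \emph{late} if there is $z$ with $\alpha(z)=u$ such that $z_i>t_0u_i$ on $B$ and $z_i<t_0u_i$ off $B$. The vector $y$ shows that a late set exists.

Let $B$ be late, with such a vector $z$. For $s\le t$ in a small interval $J$ around $t_0$, put
\[
c^{s,t}:=su+(t-s)u_B=(z\vee su)\wedge tu.
\]
By Lemma~\ref{lem:alpha}(b), $\alpha(c^{s,t})=u$. Applying Lemma~\ref{lem:alpha}(a) to $z$ and $t_0w$ gives $g>0$ such that
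\begin{equation}\label{eq:localmax}
w(B)\le u(B)\qquad\text{for all }w\in P\text{ with }\norm{w-u}<g.
\end{equation}
Take $C$ from Step~1 for this $g$. We claim that
\begin{equation}\label{eq:straight}
r(c^{s,t},E)=Eu\qquad\text{for }0\le E\le s-C(t-s).
\end{equation}
Write $x=r(c^{s,t},E)$. We have $d(c^{s,t})\le t-s$, and all marginal shares lie in $P$. So \eqref{eq:late} and \eqref{eq:localmax} give $x(B)\le Eu(B)$. Comparing $c^{s,t}$ with $tu$ and with $su$ by \eqref{eq:C1} gives $x\ge Eu$ on $B$ and $x\le Eu$ off $B$. Together these force $x=Eu$.

\emph{Step 3: subsets and supersets of late sets are late.} Let $\varnothing\ne A\ne N$, with $A\subseteq B$ or $A\supseteq B$. Take $s<t_0<t$ close to $t_0$, let $c=su+(t-s)u_A$, and let $\gamma$ be its path. It suffices to show $\alpha(c)=u$. Put $E_1:=s-C(t-s)$.

Suppose first that $A\subseteq B$. Then $su\le c\le c^{s,t}$, with equality off $B$. By \eqref{eq:C1} and \eqref{eq:straight}, $\gamma(E)=Eu$ off $B$ for $E\le E_1$. Define
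\[
\kappa(E):=\max_j\gamma_j(E)/u_j-E,\qquad p:=u(B)<1.
\]
Then $\kappa(E)\ge0$, with equality only if $\gamma(E)=Eu$. Let $E\le E_1$ be close to $t_0$ and suppose $\kappa=\kappa(E)$ is small. We have $\gamma(E)\le c^{E,E+\kappa}$, and the difference has norm $p\kappa$. For $E':=E-(C+1)\kappa$, CD, \eqref{eq:C2} and \eqref{eq:straight} give
\[
\gamma(E')=r(\gamma(E),E')\le r(c^{E,E+\kappa},E'+p\kappa)=(E'+p\kappa)u.
\]
Hence
\begin{equation}\label{eq:contract}
\kappa\big(E-(C+1)\kappa(E)\big)\le p\,\kappa(E).
\end{equation}

Suppose instead that $A\supseteq B$. Then $c^{s,t}\le c\le tu$, with equality on $B$, so $\gamma(E)=Eu$ on $B$ for $E\le E_1$. Define $\kappa(E):=E-\min_j\gamma_j(E)/u_j$ and $p:=1-u(B)$. Now $c^{E-\kappa,E}\le\gamma(E)$, and the difference has norm $p\kappa$. So $\gamma(E')\ge r(c^{E-\kappa,E},E'-p\kappa)=(E'-p\kappa)u$, and \eqref{eq:contract} holds again.

In either case, put $E_{m+1}:=E_m-(C+1)\kappa(E_m)$. By \eqref{eq:contract} the numbers $\kappa(E_m)$ decrease geometrically, and the total decrease of $E_m$ is at most $(C+1)\kappa(E_1)/(1-p)$. Since $\kappa(E_1)\to0$ as $s,t\to t_0$, we can choose $s$ and $t$ so that all iterates remain in the range where \eqref{eq:contract} is valid. The limit $E_\infty>0$ satisfies $\gamma(E_\infty)=E_\infty u$. By CD and $u\in P$, we get $\alpha(c)=u$.

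\emph{Step 4: conclusion.} By Step~3, some singleton $\{i\}$ is late. Since $n\ge3$, each pair $\{i,j\}$ is late, and hence every singleton is. By \eqref{eq:localmax}, every $w\in P$ near $u$ satisfies $w\le u$. So $u$ is isolated.

Let $c$ be near $t_0u$ and put $s=\min_ic_i/u_i$. Then $c$ is the coordinatewise maximum of the vectors $su+(c_i/u_i-s)u_{\{i\}}$. Each has initial share $u$ by Step~2, so $\alpha(c)=u$ by Lemma~\ref{lem:alpha}(b). Finally, let $z$ be near $tu$, where $0<t<t_0$, and put $c=z+(t_0-t)u$. By \eqref{eq:late} and the isolation of $u$, the path of $c$ keeps the direction $u$ beyond the endowment $t_0-t$. By CU, $\alpha(z)=u$.
\end{proof}

\begin{proposition}[One bend determines weighted CEA]\label{prop:cea}
Under the hypotheses of Lemma~\ref{lem:prop}, $r$ is weighted CEA with weights $u$.
\end{proposition}
\begin{proof}
We first show that for all $c$ near $t_0u$,
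\begin{equation}\label{eq:exit}
r(c,E)=Eu\qquad\text{for }E\le\min_ic_i/u_i.
\end{equation}
The set $P$ has countably many isolated points, and $n\ge3$. By continuity we may therefore assume that $c$ is not in the linear span of $u$ and any one isolated point of $P$. Since $u$ is isolated, the path of $c$ has direction $u$ up to some $E_0\in(0,\norm c)$, where the marginal share becomes $w\ne u$. Let $z=c-E_0u$, so that $\alpha(z)=w$.

Suppose $w$ is positive. If $z$ is a multiple of $w$, then $\omega(c)=w$, and the dual of Lemma~\ref{lem:prop} shows that $w$ is isolated. This contradicts the choice of $c$. If $z$ is not a multiple of $w$, Lemma~\ref{lem:prop} shows that $w$ is isolated and that $\alpha=w$ near $tw$ for all small $t$. The path then continues in direction $w$ for a while, so $\omega(E_0u+\varepsilon w)=w$ for small $\varepsilon$. By the dual lemma, $\omega=w$ near $tw$ for all small $t$ as well. By \eqref{eq:noosc}, every claims vector near $tw$ then has constant marginal share $w$, which is absurd.

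So $w_j=0$ for some $j$. This claimant has a positive award at $E_0$, and hence is paid in full there by Lemma~\ref{lem:noint}. This proves \eqref{eq:exit}.

Now let $c\ne0$ be small, with support $A$, and let $0<h\le\min_{i\in A}c_i/u_i$. Put $z=c-hu_A$. By \eqref{eq:exit} for the claims $t_0u+z$ and by the segment property, $r(hu+z,h)=hu$. The claimants outside $A$ are paid in full, so Lemma~\ref{lem:comp}(c) gives $r(c,hu(A))=hu_A$. Thus the path of $c$ has direction $u^A$ until some claim is met. By CU and induction on $|A|$, $r$ is weighted CEA on all small claims.

Every short segment of an arbitrary path is therefore a weighted CEA path. So each path is polygonal with directions $u^A$, and $A$ shrinks at every kink. This is the description of weighted CEA in Section~\ref{sec:rules}.
\end{proof}

\begin{proposition}[Rigid rules]\label{prop:rigid}
Every rigid rule is a Moulin rule. For given $P$ and $c$, only finitely many paths occur as the award path of $c$ under a rigid rule $r$ with $P(r)=P$.
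\end{proposition}
\begin{proof}
By Proposition~\ref{prop:priority}, we first consider the case of a single class.

Let $n\ge3$ and suppose $r$ is neither weighted CEA nor weighted CEL. Suppose the path $\gamma$ of some $c\in\Delta$ has a positive derivative $w$ at an interior endowment $t$. By Proposition~\ref{prop:cea} and its dual, $c-\gamma(t)$ and $\gamma(t)$ are both multiples of $w$. So $c=w\in P$. Now let $u\in P$ be positive; such a point exists by Proposition~\ref{prop:priority}. If $c\in\Delta$ is near $u$, all its claims are partially satisfied at endowments near $\frac12$. By Lemma~\ref{lem:noint} and the preceding argument, $c\in P$. The positive points of $P$ thus form a nonempty, open and closed subset of the relative interior of $\Delta$. Hence $P=\Delta$ and $r$ is PROP.

Let $n=2$ and identify $\Delta$ with $[0,1]$. By \eqref{eq:noosc}, $v$ is monotone along the path of $c$. If it is constant, then $c/\norm c\in P$. Otherwise take $w$ strictly between $\alpha(c)$ and $\omega(c)$. The function $t\mapsto\int_0^t(v-w)$ takes equal values at two points between which it is not constant. The corresponding segment has average direction $w$ and is not straight, so $w\notin P$. Therefore $v$ takes just two values, the endpoints of the component of $[0,1]\setminus P$ that contains $c/\norm c$. Given $P$ and $c$, there are thus at most two possible paths. The path $r^{[\lambda]}(c,\cdot)$ is one of them and is continuous in $\lambda$. So $r$ is homogeneous.

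In general, $P$ determines the classes, which are the maximal supports of its points. They can be ordered in finitely many ways. On a class of three or more, $P$ determines whether the rule is PROP, and otherwise determines the weights. So each class contributes at most two possible paths.
\end{proof}

\subsection{Proof of the characterisation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Weighted CEA and CEL have the segment property and satisfy BE. Next consider any bi-compositional rule on a pair $\{i,j\}$, and let $c'=c+\delta e_i$. At the endowment $\norm c$, claimant $j$ receives no more under $c'$ than under $c$. If $j$ received more under $c'$ at a smaller endowment, the two paths would meet at a later one. By CD they would then agree up to that point, a contradiction. This is the first inequality of BE, and the second is dual.

A priority composition inherits the segment property from its class rules. To check BE, raise the claim of a member $i$ of class $B$ by $\delta$. For another class, the available endowment weakly falls if $E$ is fixed and weakly rises if $E$ rises by $\delta$. For $B$ itself at fixed $E$, the class endowment is unchanged unless $B$ was paid in full, in which case no $j\in B\setminus\{i\}$ can gain. If $E$ rises by $\delta$, the class endowment rises by $\delta$ unless $B$ received nothing, in which case no member can lose. So BE on $B$ gives BE for the composition.

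\emph{Necessity.} By Proposition~\ref{prop:priority}, we may assume that $N$ is a single class with $n\ge3$. Let $\rho$ be a limit of $r^{[\lambda_k]}$ with $\lambda_k\to0$. By Lemma~\ref{lem:limit}(a), $\rho$ is rigid and $P(\rho)=V(r)$ contains a positive vector. By Proposition~\ref{prop:rigid}, $\rho$ is weighted CEA, weighted CEL or PROP.

If $\rho$ is weighted CEA with weights $u$, then $V(r)$ is the finite set of vectors $u^A$. By Lemma~\ref{lem:noosc}(a), the paths of $r$ are polygonal. Each of their kinks is a kink of $\rho$, so $A$ shrinks at each kink. Hence $r=\rho$. The case of weighted CEL is dual.

If $\rho$ is PROP, then $V(r)=\Delta$. Every subsequential limit at zero is then PROP, so $r^{[\lambda]}\to\mathrm{PROP}$. Since PROP has no kinks, the marginal shares of $r$ have no jumps, and $r$ is smooth.

Finally, a smooth rule on three or more claimants has a single class and is neither of the weighted rules. It therefore falls under the last case.
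\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Consider one of the two ends, $\lambda\to0$ or $\lambda\to\infty$. By Lemma~\ref{lem:limit}, all subsequential limits are rigid and have the same set $P$. By Proposition~\ref{prop:rigid}, they are Moulin rules, and for each $c$ the curve $\lambda\mapsto r^{[\lambda]}(c,\cdot)$ has finitely many limit points. This curve is continuous and lies in a compact set of paths, so its set of limit points is connected. It therefore converges.
\end{proof}

\subsection{Independence of the axioms}\label{sec:indep}

The following rules for three claimants are homogeneous and are not Moulin rules. Together with the log-exponential rules, they show that each axiom of Corollary~\ref{cor:moulin} is needed, and that each half of BE is needed.

The equal-sacrifice rule with awards $c_i/(1+\mu c_i)$ satisfies CD, and it satisfies BE by Section~\ref{sec:axioms}. Its dual satisfies CU and BE.

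Next, divide $E$ between the totals $C=c_1+c_2$ and $c_3$ by CEA, and divide the first part proportionally between claimants 1 and 2. This rule has the segment property. The pair receives $G=\min\{C,\max\{E/2,E-c_3\}\}$. Since $G$ is nondecreasing in $C$ and nonincreasing in $c_3$, and $G/C$ is nonincreasing in $C$, the first inequality of BE holds. The dual rule satisfies the second.

Without either inequality, the paths of a homogeneous bi-compositional rule need not even be polygonal. Let $\Gamma'(t)=(t^2,2t(1-t),(1-t)^2)$ on $[0,1]$. The direction of the chord $\Gamma(b)-\Gamma(a)$ determines the averages of $t$ and $t^2$ on $[a,b]$, and hence determines $a$ and $b$. If $c$ is a multiple of such a chord, let its path be the same multiple of the arc. Otherwise divide proportionally. This rule is homogeneous and has the segment property.

\section{Compatibility with other properties}

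Rules used in practice often have polygonal award paths. Like homogeneity, this property implies consistency.

\begin{corollary}[Polygonal paths]
If a rule satisfying CD, CU and BE has polygonal award paths, it uses PROP, weighted CEA or weighted CEL on each class of three or more claimants. In particular, it satisfies CONS.
\end{corollary}
\begin{proof}
A smooth polygonal path is straight. Apply Theorem~\ref{thm:main}.
\end{proof}

If consistency is imposed, Theorem~\ref{thm:main} yields Theorem~2.2 of \citet{Schlegel2026} for finite populations. What remains to be shown is the following statement. It is due to Schlegel, and we derive it here from smoothness and the small-scale limit.

\begin{proposition}[Consistent smooth rules]\label{prop:logexp}
For $n\ge3$, a smooth rule satisfying CD, CU, BE and CONS is log-exponential.
\end{proposition}
\begin{proof}
\emph{Small claims.} Let $\norm c=\lambda$. Brouwer's theorem, applied to $z\mapsto c+r(z,\lambda)$ on $2\lambda\Delta$, shows that the path of $c$ is the second half of a path. With the dual argument, it is the middle third of a path. For small $\lambda$ this longer path is nearly straight after rescaling, by Theorem~\ref{thm:main}. By Lemma~\ref{lem:noosc}(b), its first and last thirds contain nearly equal marginal shares. So by \eqref{eq:noosc}, $\alpha(c)$ and $\omega(c)$ approach $c/\norm c$ uniformly as $c\to0$. In particular $\alpha(c)$ is the uniform limit of $r(c,E)/E$ as $E\to0$, so $\alpha$ is continuous. The same holds for $\omega$.

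\emph{Separability.} For $a,b>0$, let $R_{ij}(a,b)\in[0,\infty]$ be the ratio $\alpha_i/\alpha_j$ at $ae_i+be_j$. For distinct $i,j,k$, CONS gives
\begin{equation}\label{eq:cocycle}
R_{ik}(a,d)=R_{ij}(a,b)\,R_{jk}(b,d)
\end{equation}
whenever both factors lie in $(0,\infty)$. For small claims with ratio in $[\frac12,2]$, the ratios $R$ do lie in $(0,\infty)$. Repeated use of \eqref{eq:cocycle}, alternating between $j$ and $k$, extends this to all small claims. It then holds for all claims: if $j$ had initial share zero, a short segment at the point where $j$ begins to be paid would give small positive claims with the same feature.

By \eqref{eq:cocycle}, $f_i(a):=R_{ij}(a,b)/R_{ij}(1,b)$ does not depend on $j$ or $b$. So $R_{ij}(a,b)$ is a constant multiple of $f_i(a)/f_j(b)$. Terminal shares give functions $g_i$ in the same way. Consider a two-claimant problem with positive awards $x$ and positive losses $y$. We have $\alpha(x)=\alpha(c)$, $\omega(y)=\omega(c)$ and, by smoothness, $\omega(x)=\alpha(y)$. Thus, for a constant $M$,
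\begin{equation}\label{eq:three}
\frac{f_i(x_i)}{f_i(c_i)}=\frac{f_j(x_j)}{f_j(c_j)},\qquad
\frac{g_i(y_i)}{g_i(c_i)}=\frac{g_j(y_j)}{g_j(c_j)},\qquad
\frac{g_i(x_i)}{f_i(y_i)}=M\,\frac{g_j(x_j)}{f_j(y_j)}.
\end{equation}

\emph{The functional equation.} Fix $x_i=a$ and $y_i=b$, and let $c_j=\varepsilon\to0$. By the first step, $f_j(\tau\varepsilon)/f_j(\varepsilon)\to\tau$ uniformly in $\tau\in(0,1]$, and likewise for $g_j$. The first two identities in \eqref{eq:three} give $x_j/\varepsilon\to\mu:=f_i(a)/f_i(a+b)$ and $0<\mu<1$. The third then shows that $L:=\lim Mg_j(\varepsilon)/f_j(\varepsilon)$ exists and that $g_i(a)/f_i(b)=L\mu/(1-\mu)$. With $q:=Lf_i/g_i$, this reads
\[
f_i(a+b)=f_i(a)+q(a)f_i(b).
\]
Symmetry in $a$ and $b$ gives $q=1+\kappa f_i$ for a constant $\kappa$. If $\kappa=0$, then $f_i$ is additive. Otherwise $q(a+b)=q(a)q(b)$. By continuity, $f_i$ is a multiple of some $\varphi_{\theta_i}$. The first identity in \eqref{eq:three} and CONS now show that the rule is log-exponential.
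\end{proof}

\appendix
\section{The serial rules}\label{app:serial}

\begin{proof}[Proof of Proposition~\ref{prop:serial}]
\emph{An auxiliary two-claimant rule.} The function $X$ is concave, vanishes at $0$ and $1$, and is positive in between. The integral $\int_0^T\phi_t(a)\,dt$ increases strictly and continuously from $0$ to $T$ with $a$, so \eqref{eq:F} is well defined. Award $F_{T,E}(q)$ to the first of two claims $(q,T-q)$. By the flow property this rule is bi-compositional. It therefore satisfies BE, by the sufficiency part of Theorem~\ref{thm:main}.

Let $0<q<T$ and $b:=\phi_T(a)$. Since $\partial_a\phi_t(a)=X(\phi_t(a))/X(a)$, we have
\[
f:=F'_{T,E}(q)=\frac{\phi_E(a)-a}{b-a}.
\]
This number increases from $0$ to $1$ with $E$. Regard $H:=X(a)/(b-a)$ and $H^*:=X(b)/(b-a)$ as functions of the two claims. For $0<E<T$,
\begin{equation}\label{eq:hazard}
-\log(1-f)=\int_0^EH\big(\ell(t)\big)\,dt,\qquad
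-\log f=\int_0^{T-E}H^*\big(x(t)\big)\,dt,
\end{equation}
where $\ell(t)$ is the loss vector at the endowment $t$ and $x(t)$ is the award vector at the deficit $t$.

\emph{$H$ and $H^*$ are nonincreasing in both claims.} We have $T=\int_a^bdz/X(z)$ and $q=\int_a^bz\,dz/X(z)$. If the claims grow at the rates $(\sigma,1-\sigma)$ with $\sigma\in[0,1]$, then
\[
\dot a=X(a)\frac{\sigma-b}{b-a},\qquad \dot b=X(b)\frac{\sigma-a}{b-a}.
\]
Let $m_X$ and $m_Y$ be the secant slopes of $X$ and $Y$ on $[a,b]$. Then
\[
(b-a)\frac{\dot H}{H}=(X'(a)-m_X)(\sigma-b)-X(b),\qquad
(b-a)\frac{\dot H^*}{H^*}=(X'(b)-m_X)(\sigma-a)-X(a).
\]
By concavity, the first expression is largest at $\sigma=1$ and the second at $\sigma=0$. There they equal
\[
-(1-b)\Big[a+m_Y-Y'(a)+\frac{Y(b)}{1-b}\Big]
\qquad\text{and}\qquad
-a\Big[1-b+Y'(b)-m_Y+\frac{Y(a)}{a}\Big].
\]
If $a\le\frac13$, then $Y(a)=Y'(a)=0$, so the first bracket is nonnegative. If $a\ge\frac13$, then $|m_Y-Y'(a)|\le(b-a)/2\le a$, with the same conclusion. The second bracket is treated in the same way, according to whether $b\ge\frac23$ or $b\le\frac23$.

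Now raise the two claims weakly. By Lemma~\ref{lem:comp}(a), $\ell(t)$ and $x(t)$ weakly rise. By \eqref{eq:hazard}, $f$ weakly falls at a fixed endowment and weakly rises at a fixed deficit.

\emph{Bounded externality.} Raising $c_i$ weakly raises both $Q_c(s)$ and $\norm c-Q_c(s)$. For $0<s<c_j$ both numbers are positive. So for $j\ne i$, the integrand in \eqref{eq:serial} weakly falls at a fixed endowment and weakly rises at a fixed deficit. This is BE. ETE is immediate.

\emph{Budget balance and composition.} Number the claimants so that $c_1\le\dots\le c_n$. On vectors ordered in this way, use the linear coordinates
\[
q_k(z):=z_1+\dots+z_{k-1}+(n-k+1)z_k=Q_z(z_k).
\]
Let $\gamma=r^Y(c,\cdot)$ and $T=\norm c$. Since $f\in[0,1]$ increases with $E$, we have $0\le\gamma\le c$, and every increment of $\gamma$ is nonnegative and ordered like $c$. The derivative $Q_c'(s)$ counts the claims above $s$, so
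\[
q_k(\gamma(E))=\int_0^{c_k}F'_{T,E}(Q_c(s))\,Q_c'(s)\,ds=F_{T,E}(q_k(c))=\int_0^E\phi_t(a_k)\,dt,
\]
where $a_k$ corresponds to $q_k(c)$ in \eqref{eq:F}. For $k=n$ this gives $\norm{\gamma(E)}=E$. The formula also shows that $\gamma$ is continuously differentiable. A segment starting at $E$ has the same form, with $\phi_E(a_k)$ in place of $a_k$. So the segment property holds.

\emph{The rules are new.} The smallest claimant has marginal share $\phi_E(a_1)/n$, so the rule determines $Y$ and is not PROP. That claimant's award is unchanged by a small transfer between two larger claims. A log-exponential rule has initial shares proportional to $\varphi_{\theta_i}(c_i)$, so under ETE its parameters have a common value $\theta$. Unless $\theta=0$, a small transfer between two unequal larger claims changes the smallest claimant's initial share. Hence $r^Y$ is not log-exponential.
\end{proof}

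\end{document}
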